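\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\mmax}{\mu_{\max}}
\begin{document}
\title{Metastable states persist and follow an inverse-threshold law in Adaptive Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Persistence of Metastable States in Adaptive Networks}
\institute{}
\maketitle

\begin{abstract}
Reaction-diffusion systems on adaptive networks can alternate between long
silent phases and bursts of Turing patterns. So far this has been observed in
simulations of the Brusselator with a small adaptation threshold $A^*$. In this
work we give proofs. On every network, every solution has silent stretches with
length of order $1/A^*$ at arbitrarily late times. On the complete network used
in the simulations, and for all small $A^*>0$, almost no solution converges to a
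steady state. For balanced two-cluster states, the sign of an explicit
coefficient decides between a stable pattern and endless bursts whose amplitude
does not vanish with $A^*$; the simulated model falls in the second case.
Finally, under generic conditions, the silent phase that follows the initial
transient lasts $(S+o(1))/A^*$, where $S$ is determined by the Laplacian spectrum.

\keywords{Adaptation \and Metastability \and Complex networks \and Turing
patterns \and Delayed loss of stability.}
\end{abstract}

\section{Introduction}

Many systems made of interacting units organize themselves into patterns.
Turing explained how this can happen when diffusion destabilizes an equilibrium
that the reactions alone would preserve~\cite{Turing}. On a network, the onset of
the instability is governed by the Laplacian spectrum~\cite{Nakao}. If the
network is adaptive~\cite{Berner}, its weights respond to the node states, so a
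pattern can modify the spectrum that produced it. Dorchain, Jenifer and
Carletti~\cite{Dorchain} introduced a model of this kind, in which a link grows
while the local pattern amplitude is below a threshold $A^*$ and decays
otherwise. They derived the linear instability condition, observed bursty
solutions, and explained them informally by this feedback.

Long-lived regimes that are repeatedly entered and left are called
metastable~\cite{Rossi}; neuronal bursting is a classical example~\cite{HR}.
Jenifer and Carletti~\cite{JC} reported that the adaptive Brusselator on the
complete network with $20$ nodes is metastable for small $A^*>0$. In their
simulations the system never settles, and the longest silent phase shortens as
$A^*$ grows. The evidence consists of time series and recurrence plots on a
finite time interval. Such data cannot separate permanent switching from a long
transient, and no law for the silent time was given. We are not aware of an
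earlier proof of any of these observations.

The goal of this work is to supply such proofs and to find the law. We obtain
four results.
\begin{enumerate}
\item On any network and for any initial datum, the mean squared amplitude of
each node is at most $4A^*$, and silent stretches with length of order $1/A^*$
occur forever (Theorem~\ref{th:budget}).
\item With the parameters of~\cite{JC}, on complete networks with
$11\le n\le57$ nodes and for all small $A^*>0$, almost no solution converges
(Theorem~\ref{th:nosettle}).
\item For balanced two-cluster states, bursts with amplitude bounded below
independently of $A^*$ recur forever if an explicit number $\Gamma$ is positive,
as it is in~\cite{JC}. If $\Gamma<0$, a stable pattern exists for arbitrarily
small $A^*$ (Theorem~\ref{th:bursts}).
\item Under generic conditions, the length $\tau$ of the silent phase after the
initial transient satisfies $A^*\tau\to S$ as $A^*\to0$, with $S$ given by a
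formula (Theorem~\ref{th:duration}).
\end{enumerate}
Two ideas come from other settings. Moreau, Sontag and Arcak~\cite{MSA} studied
feedback that tunes a system to a bifurcation, and used the logarithm of the
amplitude to turn it into an oscillator. We use the same coordinate. Their
oscillator is damped by a leak in the feedback law; the present model has no
leak, and $\Gamma$ takes over its role. The formula for $S$ is an entry--exit
relation, a standard feature of slow passage through a
bifurcation~\cite{DMS,HsuRuan,Kaklamanos}. We prove it directly, for $2n$ fast
variables and weights that are not slow during the bursts.

In Section~\ref{sec:model} we recall the model. Section~\ref{sec:exist}
establishes the existence of metastable states, Section~\ref{sec:bursts} the
recurrence of the bursts, and Section~\ref{sec:duration} the duration of the
silent phases. Section~\ref{sec:concl} summarizes the results and their limits.

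\section{The Model}\label{sec:model}

We consider an undirected network with $n$ nodes, each hosting a
Brusselator~\cite{PN}. Writing $A$ for the threshold $A^*$ and $W$ for the maximal
weight $w_1^*$, the model of~\cite{Dorchain,JC} is
\begin{align}
\dot u_i&=1-(b+1)u_i+cu_i^2v_i-D_u(\Lap u)_i\,,\label{eq:u}\\
\dot v_i&=bu_i-cu_i^2v_i-D_v(\Lap v)_i\,,\label{eq:v}\\
\dot w_{ij}&=(A-A_{ij})\,w_{ij}(W-w_{ij})\qquad\text{for each link }ij\,.\label{eq:w}
\end{align}
Here $(\Lap u)_i=\sum_jw_{ij}(u_i-u_j)$, so $\Lap$ is positive semidefinite. Its
largest eigenvalue is denoted by $\mmax(w)$. The deviation from equilibrium and
the local amplitude are
\[
\xi_i=(x_i,y_i)=(u_i-1,\;v_i-b/c),\qquad r_i=|\xi_i|^2,\qquad
A_{ij}=\tfrac14(r_i+r_j).
\]
Initial data satisfy $u_i,v_i>0$ and $0<w_{ij}<W$. ``Almost every'' refers to
Lebesgue measure. In the variables $\varphi_{ij}=\log\bigl(w_{ij}/(W-w_{ij})\bigr)$,
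Eq.~\eqref{eq:w} becomes
\begin{equation}\label{eq:phi}
\dot\varphi_{ij}=W(A-A_{ij}).
\end{equation}
The node equations read
\begin{equation}\label{eq:xi}
\dot\xi_i=J\xi_i-D(\Lap\xi)_i+N(\xi_i)\begin{pmatrix}1\\-1\end{pmatrix},\qquad
J=\begin{pmatrix}b-1&c\\-b&-c\end{pmatrix},
\end{equation}
with $D=\mathrm{diag}(D_u,D_v)$ and $N(x,y)=bx^2+2cxy+cx^2y$. Let $\Jac(w)$ be the
linear part of~\eqref{eq:xi}. Its spectrum is the union of the spectra of
$J-\mu D$ over the eigenvalues $\mu$ of $\Lap$.

Throughout we assume that $b^2<4c$, which implies $b<1+c$, and that
\[
h(\mu)=\det(J-\mu D)=D_uD_v\mu^2-\bigl((b-1)D_v-cD_u\bigr)\mu+c
\]
has two positive roots $\mu_-<\mu_+$. This forces $D_v>D_u$. For $\mu\ge0$ the
matrix $J-\mu D$ is stable outside $[\mu_-,\mu_+]$ and a saddle inside
$(\mu_-,\mu_+)$. The kernel of $J-\mu_\pm D$ is spanned by $(1,-\gamma_\pm)$, where
\begin{equation}\label{eq:gamma}
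\gamma_\pm=\frac{b-1-D_u\mu_\pm}{c}=\frac{1+D_u\mu_\pm}{D_v\mu_\pm}\,.
\end{equation}
We write $\gamma=\gamma_-$. The \emph{reference parameters} are those of~\cite{JC}:
\[
b=4,\quad c=6.5,\quad D_u=0.07,\quad D_v=0.7,\quad W=1/2 .
\]
They give $h(\mu)=0.049\mu^2-1.645\mu+6.5$, hence $4.5<\mu_-<4.6$ and
$28.5<\mu_+<29$.

A time $t$ is \emph{$\theta$-silent} if the Euclidean norm of
$\xi(t)\in\mathbb R^{2n}$ is less than $\theta$. This implies the criterion
$|u_i-1|<\theta$ used in~\cite{JC}. A \emph{silent phase} is a maximal interval of
silent times. We shall use the following known fact; see e.g.~\cite{PP}.

\begin{lemma}\label{lem:null}
Call an equilibrium of a smooth vector field unstable if it has an eigenvalue
with positive real part. The initial data whose solutions converge to an
unstable equilibrium form a null set, even if the equilibria are not isolated.
\end{lemma}
\begin{proof}
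Each unstable equilibrium has a neighbourhood such that all forward orbits
staying in it lie on a local centre-stable manifold, which has positive
codimension~\cite[Thm.~III.7]{Shub}. Countably many of these neighbourhoods cover
all unstable equilibria. The preimages of the corresponding manifolds under the
time-$k$ maps, $k\in\mathbb N$, are null. \qed
\end{proof}

\section{Existence of metastable states}\label{sec:exist}

We first show that adaptation limits the total activity of each node. Fix
$\ell>0$ such that $|\dot\xi|\le\ell|\xi|$ whenever $|\xi|\le1$, for all weights in
$[0,W]$.

\begin{theorem}\label{th:budget}
For every network and every initial datum there is a constant $C$, independent of
$A\ge0$, such that
\begin{equation}\label{eq:budget}
\int_0^t r_i\,dt'\le 4At+C\qquad\text{for all $i$ and all $t\ge0$.}
\end{equation}
This has the following consequences.
\begin{enumerate}
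\item[(a)] If $A=0$, then $\xi\to0$ and each weight tends to a limit
$w^\infty_{ij}\in(0,W)$.
\item[(b)] The asymptotic fraction of time that is not $\theta$-silent is at most
$4nA/\theta^2$.
\item[(c)] Let $\theta\le1$ and $0<A\le\theta^2/(32n)$, and cut the time axis into
windows of length $T=\theta^2/(32n\ell A)$. Among the first $k$ windows, at least
$k/2-O(1)$ are entirely $\theta$-silent.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: boundedness.} Densities stay positive and weights stay in $(0,W)$.
Since $\dot u_i\ge1-(b+1+nWD_u)u_i$, all $u_i$ stay above some $\underline u>0$. At
a node where $v_i$ is maximal, $\dot v_i\le u_i(b-cu_iv_i)$, which is negative for
$v_i>b/(c\underline u)$. Hence the $v_i$ are bounded. The total mass
$M=\sum_i(u_i+v_i)$ obeys $\dot M=n-M+\sum_iv_i$, so it is bounded too. Each node
thus stays in a compact subset $\mathcal K$ of $\{u>0\}$ that does not depend
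on $A$.

\emph{Step 2: an isolated node.} Let $f$ be the vector field of a single
Brusselator. Its classical Li\'enard form suggests the function
$H=\frac c2(x+y)^2+u^{-1}+\log u$, which is proper on $\{u>0\}$. From
$\dot x+\dot y=1-u$ and $\dot u=cu^2(x+y)-(u-1)(1-bu+cu^2)$ we get
\[
\dot H=-u^{-2}(u-1)^2(1-bu+cu^2)\le0,
\]
because $b^2<4c$. By LaSalle's principle, the origin $\xi_i=0$ attracts all of
$\{u>0\}$. It is a hyperbolic sink, so
$U(\xi_i)=2\int_0^\infty|\Phi_t(\xi_i)|^2dt$ is smooth, where $\Phi_t$ is the flow
of $f$. It satisfies $\nabla U\cdot f=-2r_i$, and $|\nabla U|=O(|\xi_i|)$ on
$\mathcal K$.

\emph{Step 3: the coupled node.} The squared norm of the diffusion term at node
$i$ is at most a constant times $\sum_jw_{ij}^2A_{ij}$. Young's inequality gives
\[
\frac{d}{dt}U(\xi_i)\le-r_i+C_1\sum_jw_{ij}^2A_{ij}\,,
\]
where we also take $C_1\ge\max_{\mathcal K}U$. Let
$\Psi(w)=\int_0^ws\,(W-s)^{-1}ds\ge0$. By~\eqref{eq:w},
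$w_{ij}^2A_{ij}=Aw_{ij}^2-\frac{d}{dt}\Psi(w_{ij})$. Therefore
\begin{equation}\label{eq:window}
\int_{t_1}^{t_2}r_i\,dt\le C_1+C_1\sum_j\Bigl(\Psi\bigl(w_{ij}(t_1)\bigr)
+A\int_{t_1}^{t_2}w_{ij}^2\,dt\Bigr).
\end{equation}
Set $R(t)=\int_0^tr_i\,dt'-4At$, and choose $\varepsilon\in(0,W)$ with
$C_1n\varepsilon^2\le4$. By~\eqref{eq:phi},
$\varphi_{ij}(t)\le\varphi_{ij}(0)-WR(t)/4$. So there is $R_0>0$, independent of
$A$, such that $R(t)\ge R_0$ implies $w_{ij}(t)\le\varepsilon$ for all $j$. Suppose
$R(t_2)>R_0$, and let $t_1$ be the last earlier time at which $R=R_0$.
Then~\eqref{eq:window} yields $R(t_2)\le R_0+C_1+C_1n\Psi(\varepsilon)$. This
proves~\eqref{eq:budget}.

\emph{Step 4: consequences.} For $A=0$ the function $\xi$ is square integrable and
Lipschitz, so it tends to $0$, and the $\varphi_{ij}$ have finite limits. This is
(a). Part (b) is Markov's inequality. For (c), note that $|\xi(t_0)|\ge\theta$
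implies $|\xi(t)|\ge\theta e^{-\ell|t-t_0|}$. Since $\ell T\ge1$, a window
containing such a $t_0$ contributes at least
$\theta^2(1-e^{-\ell T})/(2\ell)\ge\theta^2/(4\ell)$ to $\int|\xi|^2dt$.
By~\eqref{eq:budget}, the first $k$ windows together contribute at most
$k\theta^2/(8\ell)+nC$. \qed
\end{proof}

Theorem~\ref{th:budget} still allows convergence to a pattern of amplitude
$O(\sqrt A)$. On the complete network this almost never happens.

\begin{theorem}\label{th:nosettle}
Let the network be complete, and assume
\[
2W<\mu_-\,,\qquad \tfrac98\mu_-<nW<\mu_+\,,\qquad b\ne2c\gamma .
\]
There is $A_0>0$ such that, for each $A\in(0,A_0)$, almost every solution
of~\eqref{eq:u}--\eqref{eq:w} has no limit as $t\to\infty$. The assumptions hold
for the reference parameters when $11\le n\le57$.
\end{theorem}

\begin{proof}
The last claim follows from the bounds on $\mu_\pm$ and from
$b-2c\gamma=-2+0.14\mu_-<0$. By Lemma~\ref{lem:null}, it suffices to show that the
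limit $(\xi,w)$ of any convergent solution is unstable. Below, error terms refer
to $A\to0$ and are uniform over all such limits.

By~\eqref{eq:budget} we have $r_i\le4A$. Put $\delta_i=r_i-2A$.
By~\eqref{eq:phi},
\begin{equation}\label{eq:rule}
w_{ij}=W\ \text{ if }\ \delta_i+\delta_j<0,\qquad
w_{ij}=0\ \text{ if }\ \delta_i+\delta_j>0 .
\end{equation}

\emph{Step 1: the steady-state equations.} Summing all node equations gives
$\sum_ix_i=0$. The matrix $D^{-1}J$ has eigenvalues $\mu_\pm$, with left
eigenvectors $(\gamma_\mp,1)$. Put $z_i=y_i+\gamma x_i$, $p_i=y_i+\gamma_+x_i$ and
$N_i=N(\xi_i)$. Using~\eqref{eq:gamma} and $\mu_-\mu_+=c/(D_uD_v)$, we obtain
from~\eqref{eq:xi}
\begin{equation}\label{eq:zp}
\Lap z=\mu_+(z+N/c),\qquad \Lap p=\mu_-(p+N/c).
\end{equation}
The spectrum of $\Lap$ lies in $[0,nW]$ and $nW<\mu_+$, so $z=O(A)$. With
$q_i=x_i-\gamma y_i$ we have the identities
\begin{equation}\label{eq:q}
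q_i^2+z_i^2=(1+\gamma^2)r_i\,,\qquad q_i=(1+\gamma^2)x_i-\gamma z_i\,.
\end{equation}

\emph{Step 2: the $\delta_i$ do not all vanish.} Suppose that $r_i=2A$ for all $i$.
Since $y_i=-\gamma x_i+O(A)$, we get
$N_i=2A(b-2c\gamma)/(1+\gamma^2)+O(A^{3/2})$. Summing the first equation
of~\eqref{eq:zp} gives $\sum z_i=-\sum N_i/c$. Hence
\[
\sum_iq_i=-\gamma\sum_iz_i=\frac{2n\gamma(b-2c\gamma)}{c(1+\gamma^2)}\,A+O(A^{3/2}),
\]
which is exactly of order $A$. On the other hand,~\eqref{eq:q} gives
$q_i=\pm\sqrt{2A(1+\gamma^2)}+O(A^{3/2})$. So $\sum q_i$ is either $O(A^{3/2})$ or
exactly of order $\sqrt A$. This is a contradiction for small $A$.

\emph{Step 3: $\mmax(w)$ exceeds $\mu_-$ by a fixed amount.} Let
$\delta=\max_i|\delta_i|>0$, and define the top and bottom sets
$\mathcal T=\{i:\delta_i=\delta\}$ and $\mathcal B=\{i:\delta_i=-\delta\}$.
By~\eqref{eq:rule}, nodes of $\mathcal T$ have positive weights only towards
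$\mathcal B$. Moreover, a node of $\mathcal B$ is linked with weight $W$ to every
other node outside $\mathcal T$.

If $\mathcal T$ is empty, then $\mathcal B$ is not. The network then contains a
spanning star with weights $W$, and $\mmax=nW$.

Otherwise take $j\in\mathcal T$, so that $r_j=\max_ir_i\ge2A$. We have
$p_i=\alpha q_i+O(A)$ with $\alpha=(\gamma_+-\gamma)/(1+\gamma^2)\neq0$.
By~\eqref{eq:q}, $|p_j|$ is of order $\sqrt A$ and $|p_i|\le(1+o(1))|p_j|$ for all
$i$. The second equation of~\eqref{eq:zp} at node $j$ then gives
\[
(\mu_--o(1))|p_j|\le|(\Lap p)_j|\le(2+o(1))|p_j|\sum_iw_{ij}\,.
\]
So every node of $\mathcal T$ has strength at least $\mu_-/2-o(1)$. This exceeds
$W$, hence $|\mathcal B|\ge2$. Let $k=n-|\mathcal T|\ge|\mathcal B|$, and let
$i,i'$ be the two nodes of $\mathcal B$ with the largest total weight towards
$\mathcal T$. The mean of these two totals is at least $(n-k)\mu_-/(2k)-o(1)$. The
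Rayleigh quotient of $\Lap$ at the vector $e_i-e_{i'}$ equals $kW$ plus this mean.
Thus
\[
\mmax\ge kW+\frac{n\mu_-}{2k}-\frac{\mu_-}2-o(1)
\ge\sqrt{2nW\mu_-}-\frac{\mu_-}2-o(1).
\]
Since $nW>9\mu_-/8$, in both cases $\mmax\in[\mu_-+\kappa,nW]$ for a fixed
$\kappa>0$.

\emph{Step 4: instability.} The weights in $[0,W]$ with
$\mmax\in[\mu_-+\kappa,nW]$ form a compact set, on which $\Jac(w)$ has a positive
eigenvalue. The Jacobian of the full system at $(\xi,w)$ is
$\mathrm{diag}(\Jac(w),0)+O(\sqrt A)$. By continuity of the spectrum, the limit is
unstable for small $A$. \qed
\end{proof}

\section{Recurrence of the bursts}\label{sec:bursts}

We now ask whether the activity keeps returning to a level that does not shrink
with $A$. Suppose the nodes split into two classes, each node having exactly $d$
neighbours in the other class. Examples are regular bipartite networks and
complete networks with $n=2d$. Consider the states in which $\xi_i=m+\eta$ on one
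class, $\xi_i=m-\eta$ on the other, and all links between the classes have the
same weight $w$. They form an invariant set $\Sigma$, on which the links inside a
class carry no flux. With $\mu=2dw$ and $\rho^2=|m|^2+|\eta|^2=|\xi|^2/n$, the
dynamics on $\Sigma$ is
\begin{equation}\label{eq:red}
\begin{gathered}
\dot\eta=(J-\mu D)\eta+N_-\begin{pmatrix}1\\-1\end{pmatrix},\qquad
\dot m=Jm+N_+\begin{pmatrix}1\\-1\end{pmatrix},\\
\dot\mu=K(\mu)\bigl(A-\tfrac12\rho^2\bigr),
\end{gathered}
\end{equation}
where $N_\pm=\frac12\bigl(N(m+\eta)\pm N(m-\eta)\bigr)$ and
$K(\mu)=\mu\bigl(W-\mu/(2d)\bigr)$. Define
\[
g=1+c-b+(D_u+D_v)\mu_->0,\qquad \nu=3c\gamma-2b=b-3-3D_u\mu_-\,,
\]
\begin{equation}\label{eq:Gamma}
\Gamma=\frac{\nu D_v\mu_-}{g(1+\gamma^2)}
+\frac{K(\mu_-)(D_v-D_u)\gamma}{2g}\left(\frac cg+\frac{\gamma}{1+\gamma^2}\right).
\end{equation}
The first term is the cubic coefficient of the Turing bifurcation on a static
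network. The second is due to adaptation and is always positive.

\begin{theorem}\label{th:bursts}
Assume $\mu_-<2dW<\mu_+$.
\begin{enumerate}
\item[(a)] If $\Gamma>0$, there are $\theta_0,A_0>0$ such that, for each
$A\in(0,A_0)$, almost every solution of~\eqref{eq:red} satisfies
$\limsup_{t\to\infty}\rho(t)\ge\theta_0$.
\item[(b)] If $\Gamma<0$, then for all small $A>0$ the system~\eqref{eq:red} has an
asymptotically stable stationary pattern with $\rho^2=2A$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a plane.} Append the equation $\dot A=0$ and consider
the point $\eta=m=0$, $\mu=\mu_-$, $A=0$. Its spectrum consists of $-g$, the two
stable eigenvalues of $J$, and a triple zero. We use the centre manifold theorem
in the following form~\cite{Vanderbauwhede}. There is a local centre manifold of
any prescribed finite smoothness. Every solution that stays close enough to the
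point converges exponentially to a solution on this manifold. If the manifold is
built with a radial cut-off, it is symmetric under $\eta\mapsto-\eta$ and contains
the invariant plane $\eta=m=0$.

Write $\eta=(x,y)$. The manifold is then a graph $y=x\,\sigma(x,\mu,A)$,
$m=x^2m_2(x,\mu,A)$, with $\sigma$ and $m_2$ even in $x$. So $\rho$, taken with the
sign of $x$, is a smooth coordinate on it. With
$\varphi=\log\bigl(\mu/(2dW-\mu)\bigr)$, the flow is
\begin{equation}\label{eq:plane}
\dot\rho=\rho\,F(\rho,\mu,A),\qquad \dot\varphi=W\bigl(A-\tfrac12\rho^2\bigr),
\end{equation}
where $F$ is even in $\rho$. The function $F(0,\mu,0)$ is the largest eigenvalue of
$J-\mu D$, so $\partial_\mu F(0,\mu_-,0)=-h'(\mu_-)/g>0$.

\emph{Step 2: $F(\rho,\mu_-,0)=\Gamma\rho^2+O(\rho^4)$.} We compute at $\mu=\mu_-$,
$A=0$, and abbreviate $K=K(\mu_-)$. There $\dot x=O(x^3)$ and
$\dot\mu=-\frac12K(1+\gamma^2)x^2+O(x^4)$, so $\dot m=O(x^4)$. Since
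$N_+=(b-2c\gamma)x^2+O(x^4)$, the equation for $m$ gives
\[
m=\bigl(0,\;2\gamma-b/c\bigr)x^2+O(x^4),\qquad
N_-=\bigl(2(2c\gamma-b)-c\gamma\bigr)x^3+O(x^5).
\]
That is, $N_-=\nu x^3+O(x^5)$. The slope $\sigma=y/x$ obeys
$\dot\sigma=G(\sigma,\mu)-(1+\sigma)N_-/x$, with
\[
G(\sigma,\mu)=-b-\bigl(b-1+c+(D_v-D_u)\mu\bigr)\sigma-c\sigma^2 .
\]
At $(-\gamma,\mu_-)$ we have $G=0$, $\partial_\sigma G=-g$ and
$\partial_\mu G=(D_v-D_u)\gamma$. As $G(\sigma(0,\mu,0),\mu)=0$, the derivative
$\sigma_\mu=\partial_\mu\sigma(0,\mu_-,0)$ equals $(D_v-D_u)\gamma/g$. Write
$\sigma(x,\mu_-,0)=-\gamma+\sigma_2x^2+O(x^4)$. By the chain rule,
$\dot\sigma=\sigma_\mu\dot\mu+O(x^4)$. Comparing the terms in $x^2$ gives
\[
-\tfrac12\sigma_\mu K(1+\gamma^2)=-g\sigma_2-(1-\gamma)\nu .
\]
Up to $O(x^4)$, we now have
\[
\frac{\dot\rho}{\rho}=\frac{\dot x}{x}+\frac{\sigma\dot\sigma}{1+\sigma^2}
=\bigl(c\sigma_2+\nu+\tfrac12\gamma\sigma_\mu K\bigr)x^2 .
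\]
Substituting $\sigma_2$, and using $g-c(1-\gamma)=D_v\mu_-$ and
$\rho^2=(1+\gamma^2)x^2+O(x^4)$, we obtain~\eqref{eq:Gamma}.

\emph{Step 3: the planar dynamics.} Let $\Gamma\ne0$. Choose a small closed box
around $(\rho,\mu)=(0,\mu_-)$ in which, for all small $A$, $\partial_\mu F>0$ and
$\rho\,\partial_\rho F$ has the sign of $\Gamma$ for $\rho\neq0$. By symmetry we
consider $\rho>0$. In the coordinates $(\log\rho,\varphi)$, the Jacobian
of~\eqref{eq:plane} is
\[
\begin{pmatrix}\rho\,\partial_\rho F&\partial_\varphi F\\-W\rho^2&0\end{pmatrix}.
\]
Its determinant is positive and its trace has the sign of $\Gamma$. For small
$A>0$ there is a unique equilibrium in the half-box, given by $\rho^2=2A$ and
$F=0$. If $\Gamma<0$ it is a sink, and the directions transverse to the centre
manifold are stable. This proves (b).

Let $\Gamma>0$. The equilibrium is then a source, and Bendixson's criterion
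excludes periodic orbits in the half-box. Consider an orbit that stays in the box
forever. Its $\omega$-limit set avoids the line $\rho=0$, because there
$\dot\varphi=WA>0$ and every orbit leaves the box. By the Poincar\'e--Bendixson
theorem, the orbit is the source or its mirror image. Consequently there is a
small $\delta>0$ with the following property. For $0<A\le\delta$, any solution
of~\eqref{eq:red} with $\rho\le\delta$ and $|\mu-\mu_-|\le2\delta$ at all large
times converges to an unstable equilibrium.

\emph{Step 4: small solutions away from $\mu_-$.} Let
$I=[0,\mu_--\delta]\cup[\mu_-+\delta,2dW]$. For $\mu\in I$ the matrix
$Q(\mu)=\mathrm{diag}(J-\mu D,J)$ is hyperbolic. Hence there is a smooth family of
symmetric, possibly indefinite, matrices $P(\mu)$ with
$PQ+Q^\top P\le-2\,\mathrm{Id}$. Indeed, one solves Lyapunov's equation on the
stable and unstable subspaces for each $\mu$, and glues by a partition of unity.
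For $\chi=(\eta,m)$ and $\mu\in I$,
\[
\frac d{dt}\bigl(\chi^\top P\chi\bigr)\le-2\rho^2+O(\rho+A)\rho^2\le-\rho^2,
\]
provided $\rho\le\theta_0$ and $A\le A_0$, with $\theta_0,A_0\le\delta$ small. So on
any time interval $[t_1,t_2]$ on which $\rho\le\theta_0$ and $\mu\in I$,
\begin{equation}\label{eq:noreturn}
\int_{t_1}^{t_2}\rho^2dt\le C\theta_0^2,\qquad
\varphi(t_2)-\varphi(t_1)\ge WA(t_2-t_1)-C\theta_0^2,
\end{equation}
with $C$ independent of $\theta_0$ and $A$. Decrease $\theta_0$ until $C\theta_0^2$
is smaller than the $\varphi$-length of each of the intervals
$[\mu_--2\delta,\mu_--\delta]$ and $[\mu_-+\delta,\mu_-+2\delta]$. Then $\mu$ cannot
cross either interval downwards while $\rho\le\theta_0$.

Now take a solution with $\rho\le\theta_0$ at all large times.
By~\eqref{eq:noreturn}, it cannot stay below $\mu_--\delta$ forever, so eventually
$\mu>\mu_--2\delta$. If $\mu$ reaches $\mu_-+2\delta$ at a large time, it stays in
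$I$ from then on. In that case~\eqref{eq:noreturn} gives $\rho\to0$ and
$\mu\to2dW$, and this limit is unstable. Otherwise Step~3 applies. In both cases
the solution converges to an unstable equilibrium, and Lemma~\ref{lem:null}
proves (a). \qed
\end{proof}

For the reference parameters $\nu=1-0.21\mu_->0$, so $\Gamma>0$. Combining
Theorems~\ref{th:budget}(c) and~\ref{th:bursts}(a) gives the scenario proposed
in~\cite{JC}.

\begin{corollary}\label{cor:switch}
Take the reference parameters and the complete network with $n=20$. There is
$\theta>0$ such that, for all small $A>0$, almost every solution in $\Sigma$ has
infinitely many $\theta$-silent phases of length at least $\theta^2/(32n\ell A)$,
separated by bursts with $|\xi|>2\theta$.
\end{corollary}

The bursts are visible in $u$ alone. Indeed, if eventually all
$|u_i-1|\le\varepsilon<1$, the maximum principle for~\eqref{eq:v} gives
$\limsup|v_i-b/c|\le b\varepsilon/\bigl(c(1-\varepsilon)\bigr)$. Also, $\Sigma$
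meets the range of initial data sampled in~\cite{JC}. By continuous dependence,
any prescribed finite number of alternations therefore occurs on an open subset
of that range.

Case (b) occurs as well. Changing only the reaction parameters to $b=3$ and
$c=4$ gives $\mu_-\approx4.43$, $\mu_+\approx18.4$ and, for $d=10$,
$\Gamma\approx-0.45+0.03<0$. On $\Sigma$, stable Turing patterns then exist down to
$A=0^+$. Thus a Turing instability together with adaptation does not by itself
force bursts.

\section{Duration of the silent phases}\label{sec:duration}

We return to arbitrary networks and initial data, and assume that $\mmax$ lies in
$(\mu_-,\mu_+)$ when all weights equal $W$. Fix an initial datum. Let $\xi^0(t)$
be the node deviation of its solution for $A=0$, and let $w^\infty$ be the limit
weights given by Theorem~\ref{th:budget}(a). By Lemma~\ref{lem:null},
$\mmax(w^\infty)\le\mu_-$ for almost every datum. We assume that the inequality is
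strict.

During silence the weights recover on the slow time scale $s=At$, along the path
\[
\bar w_{ij}(s)=\frac{W\,w^\infty_{ij}}{w^\infty_{ij}+(W-w^\infty_{ij})e^{-Ws}}\,.
\]
Let $\Lambda(s)$ be the largest real part of the eigenvalues of $\Jac(\bar w(s))$.
Since $\mmax(\bar w(s))$ is strictly increasing, $\Lambda$ is first negative and
then positive, with a positive limit. So there is a unique $S>0$ such that
\begin{equation}\label{eq:S}
\int_0^S\Lambda(s)\,ds=0 .
\end{equation}
Given $\theta>0$, fix $t_0$ such that $|\xi^0(t)|<\theta$ for $t\ge t_0$. For small
$A>0$, let $\tau(A)$ be the length of the $\theta$-silent phase containing $t_0$.

\begin{theorem}\label{th:duration}
Under these assumptions the following hold.
\begin{enumerate}
\item[(a)] For every $\theta>0$, $\liminf_{A\to0}A\,\tau(A)\ge S$.
\item[(b)] Suppose that
\begin{enumerate}
\item[(i)] for $0\le s\le S$, $\Lambda(s)$ is a simple eigenvalue of
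$\Jac(\bar w(s))$, and all other eigenvalues have smaller real part;
\item[(ii)] $\xi^0(t)\neq0$, and its direction tends to the eigenline of
$\Lambda(0)$.
\end{enumerate}
Then, for every sufficiently small fixed $\theta$,
\[
\tau(A)=\frac{S+o(1)}{A}\qquad\text{as }A\to0 .
\]
\item[(c)] For the reference parameters and the complete network with $n=20$,
conditions (i) and (ii) hold for almost every datum in the nonempty open set
where $1.2<\mmax(w^\infty)<\mu_-$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $t_1>t_0$, put $s=A(t-t_1)$, and define
\[
\Delta(t)=\max_{ij}|\varphi_{ij}(t)-\varphi^\infty_{ij}-Ws|,\qquad
E(t)=|\xi(t)|+\Delta(t)+A .
\]
As long as $E\le1$, Eqs.~\eqref{eq:phi} and~\eqref{eq:xi} give
\begin{equation}\label{eq:err}
\dot\xi=\Jac(\bar w(s))\xi+O(E|\xi|),\qquad
\Delta(t)\le\Delta(t_1)+\frac W4\int_{t_1}^t|\xi|^2dt' .
\end{equation}
By continuous dependence, $E(t_1)$ is as small as we wish if we first take $t_1$
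large and then $A$ small. The interval $[t_0,t_1]$ is then silent.

(a) Fix $S'<S$. There is $a>0$ with $\int_0^s\Lambda\le-as$ on $[0,S']$. Choose
inner products, depending smoothly on $s\in[0,S']$, such that
\[
\langle\xi,\Jac(\bar w(s))\xi\rangle_s\le\bigl(\Lambda(s)+a/4\bigr)\|\xi\|_s^2 .
\]
They exist locally in $s$ and can be glued by a partition of unity. Their
variation in $t$ is $O(A)$. So, while $E$ is below a fixed small number,
$\frac d{dt}\log\|\xi\|_s\le\Lambda(s)+a/2$, and hence
\[
|\xi(t)|\le C|\xi(t_1)|\,e^{-a(t-t_1)/2}.
\]
By~\eqref{eq:err}, $E(t)\le C'E(t_1)$, with $C'$ independent of $t_1$ and $A$. A
continuity argument now shows that, for any prescribed $\varepsilon>0$, we can
arrange $E\le\varepsilon$ for all $s\in[0,S']$. Taking $\varepsilon<\theta$ proves
(a).

(b) Choose $\beta_0>0$ such that (i) holds on $[0,S+\beta_0]$ and
$\Lambda\ge\Lambda_*>0$ on $[S-\beta_0,S+\beta_0]$. Write $\xi=\alpha e(s)+\zeta$,
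where $e(s)$ is a smooth leading eigenvector and $\zeta$ lies in the complementary
invariant subspace. With a norm on that subspace chosen as in (a), there is
$\kappa>0$ such that
\[
\dot\alpha=\Lambda\alpha+O(E|\xi|),\qquad
\frac d{dt}\|\zeta\|_s\le(\Lambda-\kappa)\|\zeta\|_s+O(E|\xi|).
\]
Hence there is $\varepsilon_0>0$ such that, while $E\le\varepsilon_0$, the cone
$\|\zeta\|_s\le|\alpha|$ is forward invariant. In this cone
\begin{equation}\label{eq:growth}
\frac d{dt}\log|\alpha|=\Lambda(s)+O(E),
\end{equation}
and we may take the error to be at most $\Lambda_*/2$. By (ii), for large $t_1$ and
small $A$ the vector $\xi(t_1)$ lies in the cone, and $|\alpha(t_1)|$ stays away
from $0$ as $A\to0$.

Let $\beta<\beta_0$ be small. By (a) we can arrange $E\le\beta$ on $[0,S-\beta]$.
Integrating~\eqref{eq:growth} and using~\eqref{eq:S}, we get
$\log|\alpha|\ge-C\beta/A$ at $s=S-\beta$, with $C$ independent of $\beta$.
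Afterwards, while $|\xi|<\theta$, $E\le\varepsilon_0$ and $s\le S+\beta_0$, the
quantity $|\alpha|$ grows at a rate of at least $\Lambda_*/2$. Over this stretch
$\int|\xi|^2dt=O(\theta^2)$, so $E\le\beta+\theta+O(\theta^2)$. This is less than
$\varepsilon_0$ if $\theta$ and $\beta$ are small. The growth therefore continues
until $|\xi|=\theta$, which happens no later than $s=S+O(\beta)$. Letting
$\beta\to0$ proves (b).

(c) The characteristic polynomial of $J-\mu D$ is
$\Pi(\lambda,\mu)=\lambda^2+(3.5+0.77\mu)\lambda+h(\mu)$. For $1.2\le\mu\le10$,
\begin{align*}
\Pi(-1.75,\mu)&=3.4375-2.9925\mu+0.049\mu^2<0,\\
\Pi(0.5,\mu)&=8.5-1.26\mu+0.049\mu^2>0 .
\end{align*}
So its largest root $\lambda$ is simple and lies in $(-1.75,0.5)$. At this
$\lambda$, the derivative $\partial_\mu\Pi(\lambda,\mu')=0.77\lambda-1.645+0.098\mu'$
is negative for $\mu'\in[0,10]$. For $0\le\mu'<\mu$ we thus have
$\Pi(\lambda,\mu')>0$. The mean of the two roots of $\Pi(\cdot,\mu')$ is at most
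$-1.75$, so both have real part less than $\lambda$. Hence (i) holds whenever
$\mmax(\bar w(s))$ is a simple eigenvalue of $\Lap$ for all $s$.

On the complete network, $w\mapsto\Lap$ is a linear isomorphism onto the symmetric
operators on the zero-sum vectors. Those with a multiple eigenvalue form a finite
union of manifolds of codimension at least two~\cite{vNW}. So the weights
$w^\infty$ whose path $\bar w(s)$ meets this union form a null set.

For $A=0$, the equilibria $(0,w)$ with $\mmax(w)<\mu_-$ form a normally attracting
manifold. Its basin is open and is smoothly fibred by the stable manifolds of the
individual equilibria~\cite{Fenichel}. Thus (i) fails only on a null set of data.
In a fibre where (i) holds, every solution outside the strong stable manifold,
which has codimension one, arrives tangent to the leading
eigenline~\cite[Ch.~2]{Shilnikov}. By Fubini's theorem, (ii) also fails only on a
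null set. \qed
\end{proof}

The constant $S$ does not depend on $\theta$, and it is determined by the single
solution with $A=0$. It is larger than the slow time at which $\Lambda$ changes
sign. The system therefore remains silent for a time of order $1/A$ after the
homogeneous state has become Turing unstable.

\section{Conclusion}\label{sec:concl}

Metastability in the adaptive Brusselator had been inferred from finite
simulations on one network. We have proved that long silent stretches recur on
every network, and that on the simulated network almost no solution settles when
$A^*$ is small. For balanced two-cluster states we have shown that the switching
between silence and bursts goes on forever when $\Gamma>0$, and that it can fail
when $\Gamma<0$. The observed decrease of the silent time with $A^*$ has been
sharpened to the law $\tau\sim S/A^*$ for the phase that follows the initial
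transient.

Some questions remain open. The smallness conditions on $A^*$ in
Theorems~\ref{th:nosettle}--\ref{th:duration} are not explicit, so we do not certify
the particular values simulated in~\cite{JC}. Endless bursts of amplitude
independent of $A^*$ are proved only on the invariant set $\Sigma$. For generic
data on the complete network, our results exclude convergence but not a
persistent oscillation of small amplitude. Deciding this would require the
dynamics of several Laplacian modes that are critical at the same time.

\end{document}
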